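\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newcommand\g{\mathfrak g}
\renewcommand\l{\mathfrak l}
\newcommand\fk{\mathfrak k}
\newcommand\fc{\mathfrak c}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\z{\mathfrak z}
\newcommand\h{\mathfrak h}
\renewcommand\sl{\mathfrak{sl}}
\newcommand\so{\mathfrak{so}}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cW{\mathcal W}
\newcommand\cY{\mathcal Y}
\newcommand\bC{\mathbb C}
\newcommand\bO{\mathbb O}
\newcommand\ab{\mathrm{ab}}
\newcommand\sub{\subseteq}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

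\title{The classification of $1$-dimensional representations of finite
$W$-algebras of exceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $1$-dimensional representations of the finite $W$-algebra
$U(\g,e)$, for every nilpotent element $e$ of a complex simple Lie algebra $\g$
of exceptional type. Each of them either belongs to a finite list or is
parabolically induced from a member of the list for a Levi subalgebra. Beyond
the rigid orbits, the list contains four known representations in types $F_4$
and $E_6$, none in type $E_7$, and ten new ones in type $E_8$. We also prove
that the largest commutative quotient of $U(\g,e)$ is reduced and is a flat
deformation of its semiclassical analogue. In addition, we describe the
multiplicity-free primitive ideals for the five orbits where this was open.
\end{abstract}

\maketitle

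\section{Introduction}

The finite $W$-algebra $U(\g,e)$ quantizes the Slodowy slice $S$ at a nilpotent
element $e$ of a complex reductive Lie algebra $\g$. Premet conjectured that it
always has a $1$-dimensional representation. This was proved by Losev
\cite{Lo1} in classical types, by Goodwin, R\"ohrle and Ubly \cite{GRU} in types
$G_2$, $F_4$, $E_6$ and $E_7$, and by Premet \cite{Pr2} in general. The problem
since then has been to find all such representations. They are the points of
$\cE(\g,e)=\Spec U(\g,e)^\ab$, on which the component group $\Gamma$ of the
centralizer of $e$ acts.

For classical $\g$ the problem was solved by Topley \cite{To} and by Goodwin,
Topley and Westaway \cite{GTW}: every $1$-dimensional representation comes from
a rigid orbit through Losev's parabolic induction \cite{Lo2}. For exceptional
$\g$ the rigid orbits were settled in \cite{GRU,Pr2,PS}. Premet and Topley
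\cite{PT} determined $\cE(\g,e)^\Gamma$ for all but seven induced orbits, and
$\cE(\g,e)$ for all but six of the induced orbits that lie in a unique sheet.
Brown and Goodwin \cite{BG} computed $\cE(\g,e)$ in types $G_2$, $F_4$ and
$E_6$, and found non-induced representations for two induced orbits. Whether
this also happens in types $E_7$ and $E_8$ is raised as an open question in
\cite{GTW}.

In this article we treat all orbits in all exceptional types. Let $R(\g,e)$ be
the quotient of $\bC[S]$ by the ideal generated by all Poisson brackets.

\begin{thm} \label{T:main}
Let $\g$ be a simple Lie algebra over $\bC$ of exceptional type, and let
$e\in\g$ be nilpotent.
\begin{enumerate}
\item The algebra $U(\g,e)^\ab$ is reduced, and $\gr U(\g,e)^\ab=R(\g,e)$.
\item Up to the action of $\Gamma$, the components of $\cE(\g,e)$ of positive
dimension are exactly the families parabolically induced from
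$\z(\l)^*\times\{V\}$. Here $\l$ is a proper Levi subalgebra, $e$ is induced
from $e'\in\l$, and $V$ is an isolated point of $\cE([\l,\l],e')$.
\item For the orbits in Table \ref{Tab:iso}, the number of isolated points of
$\cE(\g,e)$ is as shown there. For any other orbit, it is $1$ if $e$ is rigid
and $0$ if $e$ is induced.
\end{enumerate}
\end{thm}

\begin{table}[h!tb]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
$\g$ & rigid & induced \\
\hline\hline
$G_2$ & $\widetilde A_1$ (2) & \\ \hline
$F_4$ & $\widetilde A_2+A_1$ (2) & $C_3(a_1)$ (3) \\ \hline
$E_6$ & & $A_3+A_1$ (1) \\ \hline
$E_7$ & $(A_3+A_1)'$ (2) & \\ \hline
$E_8$ & $A_3+A_1$ (2), $A_5+A_1$ (2), & $D_6(a_2)$ (3), $E_6(a_3)+A_1$ (3), \\
 & $D_5(a_1)+A_2$ (2) & $E_7(a_5)$ (4) \\ \hline
\end{tabular}
\medskip
\caption{Orbits with additional isolated points (total number in brackets)}
\label{Tab:iso}
\end{table}

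The idea of degenerating to $R(\g,e)$ is due to Topley, who showed that this
ring is reduced in classical types. In exceptional types it need not be, and we
have no presentation of $\bC[S]$ to work from. Instead we obtain relations from
Slodowy slices at smaller orbits. These slices were studied by Fu, Juteau, Levy
and Sommers \cite{FJLS1,FJLS2}, and were applied to quantizations by Losev
\cite{Lo5}. The new representations come from quotients of rational Cherednik
algebras considered by Feigin \cite{Fe}. We make no new computer calculations,
but we rely on published tables and results, some of which were obtained by
computer.

\smallskip

We now state a consequence for primitive ideals. The points of
$\cE(\g,e)^\Gamma$ parametrize the multiplicity-free primitive ideals of $U(\g)$
whose associated variety is the closure of the orbit of $e$, see \cite{PT}. Two
of the seven orbits left open in \cite{PT} were treated in \cite{BG}. The next
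theorem covers the other five.

\begin{thm} \label{T:mf}
The variety $\cE(\g,e)^\Gamma$ is isomorphic to $\bC^d\sqcup\bC^{d-1}$, where
$d=2$ for $D_6(a_2)$ in $E_7$, $d=3$ for $E_7(a_2)$ in $E_8$, and $d=1$ for
$D_6(a_2)$, $E_6(a_3)+A_1$ and $E_7(a_5)$ in $E_8$.
\end{thm}

The paper is arranged as follows. Section \ref{S:prelim} reduces Theorem
\ref{T:main} to a question about $R(\g,e)$, and Section \ref{S:rel} gives our
methods for finding relations in this ring. Section \ref{S:red} deals with the
orbits for which it is reduced. We construct the new representations in Section
\ref{S:iso}, treat the remaining orbits in Section \ref{S:nonred}, and deduce
the two theorems in Section \ref{S:results}.

\section{Preliminaries} \label{S:prelim}

\subsection{}
Let $G$ be the adjoint group of $\g$, let $(e,h,f)$ be an $\sl_2$-triple, and
put $\bO=G\cdot e$ and $S=e+\g^f$. We write $V(n)$ for the simple $\sl_2$-module
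of highest weight $n$, and $y=y_s+y_n$ for the Jordan decomposition. Degrees
refer to the Kazhdan grading. Put $R=R(\g,e)$ and $\cK=\cK(\g,e)=\Spec R$, and
let $\m\sub R$ be the maximal graded ideal. For $\gamma\in\Gamma$, let
$J_\gamma$ be the ideal generated by all $r-\gamma r$ with $r\in R$.

For $x\in S$, the map $\ad x$ is equivalent to the direct sum of an isomorphism
and the Poisson matrix of $S$. Hence $\cK$ is the subscheme of $S$ on which
$\ad x$ has \emph{constant rank}, meaning that its cokernel is locally free of
rank $\dim\g^e$. This condition passes to direct summands of $\ad x$. For the
universal point $x$ of $\cK$ we have
\begin{equation} \label{e:omega}
\Omega_R=\g^x/[\g^x,\g^x].
\end{equation}
In particular $\m/\m^2=\fc_e:=\g^e/[\g^e,\g^e]$, where $h$-weight $w$
corresponds to degree $w+2$.

The completion $\widehat R$ consists of the $\g$-invariant functions on the
formal neighbourhood of $e$ in the constant rank locus of $\g$. So it can be
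computed on any transversal slice, and $G^e$ acts on $R$ through $\Gamma$. It
follows that if $\g'$ is the centralizer of a connected reductive subgroup which
fixes the triple, then
\begin{equation} \label{e:sub}
\cK(\g,e)\sub\cK(\g',e).
\end{equation}

\subsection{} \label{ss:data}
By Katsylo's theorem \cite{Ka}, each $G$-orbit that meets $\cK$ does so in one
$\Gamma$-orbit. Moreover, the $\Gamma$-orbits of components of $\cK$ correspond
to the sheets containing $e$, and the dimension of a component is the rank of
its sheet.

Put $c=\dim\fc_e$ and $c_\Gamma=\dim\fc_e^\Gamma$. We take the weights of
$\fc_e$ from \cite{dG}, the sheets from \cite{dGE}, and $c_\Gamma$ from the
tables in \cite{PT}. If some sheet through $e$ has rank $c$, then $R$ is a
polynomial ring; here a rigid orbit counts as a sheet of rank $0$. By these
tables, the other orbits in exceptional types are those in Tables
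\ref{Tab:iso}, \ref{Tab:Sn} and \ref{Tab:S2}, together with $D_6(a_2)$ in $E_7$,
and $E_7(a_2)$ and $D_7(a_1)$ in $E_8$.

\subsection{}
Let $\cW(\g,e)$ be the quotient of the Rees algebra of $U(\g,e)$ by all elements
$\hbar^{-2}[u,v]$. Its fibres at $\hbar=0$ and $\hbar=1$ are $R$ and
$U(\g,e)^\ab$. It is flat over $\bC[\hbar]$ if and only if
$\gr U(\g,e)^\ab=R$.

Let $\p=\l\oplus\mathfrak u$ be a parabolic subalgebra, and suppose that $e$ is
induced from $e'\in\l$. Parabolic induction \cite[\S6]{Lo2} is defined by a
$\bC^\times$-equivariant homomorphism of completed Rees algebras, which
quantizes the map of transversal slices given by $G\times_P\p\to\g$. It
therefore gives a finite graded morphism
\[
\Phi:\Spec\cW(\l,e')\to\Spec\cW(\g,e).
\]
At $\hbar=0$, this sends $y$ to a conjugate of an element of $y+\mathfrak u$.
The map $G\times_P\p\to\g$ is Poisson, and it is \'etale along
$y+\mathfrak u$ if $\g^{y_s}\sub\l$. Hence
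\begin{equation} \label{e:etale}
\Phi:\cK(\l,e')\to\cK(\g,e)\text{ is \'etale at every $y$ with }\g^{y_s}\sub\l.
\end{equation}
Let $\ell(e)$ be the dimension of the largest finite-dimensional ideal of $R$.

\begin{prop} \label{P:reduce}
Suppose that Theorem \ref{T:main}(1) holds for all proper Levi subalgebras of
$\g$. Then Theorem \ref{T:main}(2) holds for $(\g,e)$, and $\cE(\g,e)$ has at
most $\ell(e)$ isolated points. If it has exactly $\ell(e)$, then Theorem
\ref{T:main}(1) holds for $(\g,e)$.
\end{prop}

\begin{proof}
Let $x\in\cK\setminus\{e\}$. Then $\l=\g^{x_s}$ is proper, $e$ is induced from
$e'=x_n$, and some $\Gamma$-conjugate of $x$ equals $\Phi(y)$ for $y=x_s+e'$.
As $\cW(\l,e')$ is flat, \eqref{e:etale} implies that $\Phi$ is \'etale at $y$
as a map of total spaces. So $\Spec\cW(\g,e)$ is reduced and flat at $x$.

Let $Z$ be a component of $\cE(\g,e)$ of positive dimension. The closure of
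$\bC^\times\cdot Z$ contains such a point $x$, and we choose one with $\l$
minimal. By \'etaleness, a conjugate of $Z$ is the image of a component
$\z(\l)^*\times Z'$ of $\cE(\l,e')$. By minimality, $Z'$ is a point. Conversely,
\'etaleness at a general point of $\z(\l)+e'$ shows that each family in (2) is a
component.

The first paragraph also shows that the $\hbar$-torsion $T$ of $\cW(\g,e)$ and
the nilradical $N$ of $U(\g,e)^\ab$ are finite-dimensional. So the largest
finite-dimensional ideal $F$ of $U(\g,e)^\ab$ has dimension $i+\dim N$, where
$i$ is the number of isolated points. Now $T/\hbar T$ is an ideal of $R$, with
quotient $\gr U(\g,e)^\ab\supseteq\gr F$. Thus
$\dim T/\hbar T+\dim N+i\le\ell(e)$, and the remaining claims follow.
\end{proof}

In classical types $R$ is reduced, by \cite{Pr1,To}, and $\cE(\g,e)$ is
non-empty. So Theorem \ref{T:main}(1) holds there, and there is one isolated
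point for rigid $e$ and none otherwise. We argue by induction on the rank, so
from now on the hypothesis of Proposition \ref{P:reduce} is in force.

\section{Finding relations} \label{S:rel}

Let $e_1$ be a nilpotent element whose Slodowy slice $S_1$ contains $e$. Let $K$
be a connected semisimple subgroup centralizing the triple $(e_1,h_1,f_1)$, with
Lie algebra $\fk$. For $x\in S_1$, write $x_0$ for its orthogonal projection to
$\fk$. We call $(e_1,\fk)$ a \emph{chart} for $e$ if $e_0$ is nilpotent and
\[
\dim K\cdot e_0=\dim\bO-\dim G\cdot e_1 .
\]

\begin{lem} \label{L:chart}
Fix a chart, and a transversal slice to $K\cdot e_0$ at $e_0$. The universal
point over $\widehat R$ can be taken to be a point $x$ of $S_1$ with $x_0$ in
this slice. Then $\ad x_0$ has constant rank on $\fk$, and $[\fk^{x_0},x]=0$.
For $p\in\bC[\fk]^K$, the image of $p(x_0)$ in $\fc_e$ is that of $dp(e_0)$.
\end{lem}

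\begin{proof}
The projection $S_1\to\fk$ is a moment map, and $K\cdot e$ is open in
$S_1\cap\bO$. So the preimage of the slice is transversal to $\bO$. The Poisson
form of $S_1$ at $x$ has constant rank $D=\dim K\cdot e_0$. Its restriction to
$\fk$ is the form defined by $x_0$, which has an invertible minor of size $D$.
Hence the restriction has constant rank, and its radical $\fk^{x_0}$ lies in the
radical of the whole form. This says that $[\fk^{x_0},x]=0$. In particular
$dp(e_0)\in\g^e$, which gives the last claim.
\end{proof}

The coordinates of $x$ generate $\widehat R$. Let $(e_0,h_0,f_0)$ be a triple in
$\fk$. If a summand $V(n)\otimes M$ of $\g$ is given, the coordinate along a
vector of $h_0$-weight $m$ in $M$ has degree $n-m+2$.

Suppose that $\fk=\sl_2$. Then $x_0=e_0+tf_0$ with $\deg t=4$. The component of
$x$ in a summand $V(n)\otimes V(m)$ is killed by $x_0$, so it is determined by
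its highest weight coordinate $u$. Taking the determinant of $x_0$ on $V(m)$
gives
\begin{equation} \label{e:odd}
t^{(m+1)/2}u=0\quad\text{for odd }m.
\end{equation}
If $e=e_1+e_0$, then $\gamma=\exp(\pi ih_0)$ fixes $e$, and $J_\gamma$ is
generated by the coordinates with $m$ odd. So $tJ_\gamma=0$ if no odd $m\ge3$
occurs. On the other hand, the non-normal singularity called $m$ in \cite{FJLS1}
gives an $\sl_2$-chart in which $e$ has a non-zero component in a copy of
$V(3)$. For such a chart $t^2=0$.

To use these relations we must know that elements such as $t$ are generators.
Let $H$ be a subgroup of finite index in $G^e$, and put $X=\Spec\bC[G/H]$. Given
a chart, let $X_0\sub X$ be the closure of the $K$-orbit of the base point. It
is a component of the preimage of $S_1$.

\begin{lem} \label{L:indep}
\begin{enumerate}
\item Let $H=(G^e)^\circ$. Take $\sl_2$-charts for which the $X_0$ meet distinct
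orbits of codimension $2$ in $X$. Then their elements $t$ are linearly
independent in $\fc_e$.
\item Let $e_0$ be regular in $\fk=\so_5$ or subregular in $\fk=\so_7$. Suppose
that $X_0$ meets an orbit $L$ along which $X$ has an $A_3$ singularity. Then
every linear form on $\langle e_0,e_0^3\rangle$ extends to a character of
$\g^e$. The extension can be chosen to vanish on the centralizer $\fk^{e_0}$ of
every chart whose $X_0$ misses $L$.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $X$ has rational Gorenstein singularities, and its boundary is a
finite union of orbits of even codimension. Local cohomology along the orbits of
codimension at least $4$ vanishes in degrees at most $3$. Therefore
\[
\Hom(H,\mathbb G_a)=H^1(G/H,\cO)^G
=\bigoplus_L H^0\bigl(L,\mathcal H^2_L(\cO_X)\bigr)^G,
\]
where $L$ runs over the orbits of codimension $2$. The same holds for $K$ acting
on $X_0$, compatibly with restriction, since $X_0$ is a transversal slice. So
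the summand for $L$ restricts injectively to $K\cap H$ if $X_0$ meets $L$, and
restricts to zero otherwise.

Every summand is non-zero. Indeed, the symplectic volume forms give an invariant
section of $\mathcal Ext^2(\cO_L,\cO_X)=\omega_L\otimes\omega_X^{-1}$. This
proves (1).

In (2), $X$ is locally the product of $L$ and the surface $xy=z^4$. The sections
of $\mathcal H^2_L(\cO_X)$ killed by all Hamiltonian vector fields form a local
system on $L$. Its fibre is the space of Poisson traces of the surface, which is
dual to $\langle1,z,z^2\rangle$; compare \cite{ES}. The monodromy is finite and
acts through $z\mapsto\pm z$, so the summand has dimension at least $2$. Finally,
an additive character of $K\cap H$ is determined by its values on $e_0$ and
$e_0^3$.
\end{proof}

When no chart is available we use the following lemma. Let $\gamma$ be an
involution fixing the triple, with eigenspaces $\g^\pm$. Let $x\in\g^+$ be the
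universal point over $R/J_\gamma$, and put $\g^{x,\pm}=\g^x\cap\g^\pm$.

\begin{lem} \label{L:conormal}
We have $J_\gamma/J_\gamma^2=\g^{x,-}/[\g^{x,+},\g^{x,-}]$. In particular, $t$
kills $J_\gamma/J_\gamma^2$ if it acts on $\g^{x,-}$ as a polynomial without
constant term in elements of $\ad\g^{x,+}$.
\end{lem}

\begin{proof}
Both sides are the $(-1)$-eigenspace of $\Omega_R\otimes R/J_\gamma$, by
\eqref{e:omega}.
\end{proof}

The next two lemmas tell us when we have found enough relations.

\begin{lem} \label{L:S2}
Let $\Gamma=\{1,\gamma\}$ and $J=J_\gamma$. Suppose that $e$ lies in two sheets,
of ranks $c_\Gamma$ and $c-a$. Suppose also that $J/J^2$ is killed by invariant
homogeneous elements $t_1,\dots,t_a$ which are independent in $\fc_e$. Then $R$
is reduced.
\end{lem}

\begin{proof}
Complete the $t_i$ to a minimal generating set by invariants $p_j$ and
anti-invariants $v_k$. Then $R/J$ is a quotient of $\bC[t,p]$. Also
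$\bigoplus_{n\ge1}J^n/J^{n+1}$ is a quotient of the ideal $(v)$ in the domain
$\bC[p,v]$, which has dimension $c-a$. Let $Z_1$ and $Z_2$ be distinct
components of $\cK$, of dimensions $c_\Gamma$ and $c-a$.

If the second quotient is proper, then $\dim J<c-a$. This forces first $Z_2$ and
then $Z_1$ into $\Spec R/J$, which is impossible. So the quotient is not proper.
Then every non-zero submodule of $J$ has dimension $c-a$ and every proper
quotient has smaller dimension, so $J$ has only one associated prime. Hence at
most one $Z_i$ is not contained in $\Spec R/J$, and such a $Z_i$ has dimension
$c-a$. It follows that $\dim R/J=c_\Gamma$. Thus the $J$-adic associated graded
ring of $R$ is $\bC[t,p,v]/(t_iv_k)$, which is reduced.
\end{proof}

\begin{lem} \label{L:Sn}
Let $\Gamma=S_n$. Suppose that there are homogeneous elements $t_\tau$, indexed
by the transpositions, permuted by $\Gamma$ and independent in $\fc_e$, with
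$t_\tau J_\tau=0$. Let $M$ be a $\Gamma$-stable graded complement to their span
in $\fc_e$. Then $R$ is a quotient of
\[
B=\bigl(\bC[t_\tau]\otimes S(M)\bigr)/\bigl(t_\tau(r-\tau r)\bigr).
\]
The ring $B$ is reduced. Its spectrum is the union, over the Young subgroups
$P$, of the spaces $U_P$ of $P$-fixed points at which $t_\tau=0$ for all
$\tau\notin P$. If the $\Gamma$-orbits of maximal $U_P$ match the sheets through
$e$ in number and dimensions, then $R=B$.
\end{lem}

\begin{proof}
View a monomial in the $t_\tau$ as a multigraph, and let $P$ be generated by its
edges. In $B$ the monomial kills $r-\sigma r$ for all $\sigma\in P$. Replacing
edges $ij,jk$ by $ij,ik$ turns each connected component into a star, after which
repeated edges can be moved freely. So the monomial depends only on $P$ and on
the number of edges in each block.

Thus $B$ is spanned by these monomials multiplied by monomials in the
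coinvariants $M_P$. These products are linearly independent on $\bigcup U_P$, as
one sees by restricting a relation to $U_P$ for a minimal $P$ occurring in it.
Hence $B$ is reduced. For the last claim, descending induction on the dimension
shows that $\cK$ and $\Spec B$ have the same components.
\end{proof}

For $n=4$ or $5$ and $M=0$, the dimensions in Lemma \ref{L:Sn} are $2,1,1$ and
$2,2,1,1$ respectively. Now let $n=3$. If $\Gamma$ acts trivially on $M$, they
are $c_\Gamma,c_\Gamma$. If $M/M^\Gamma$ is the reflection representation, they
are $c_\Gamma+1,c_\Gamma+1,c_\Gamma$. If $M/M^\Gamma$ is twice the sign
representation, they are $c_\Gamma+1,c_\Gamma,c_\Gamma$; this case cannot occur
when two sheets have rank $c_\Gamma+1$.

\section{The reduced cases} \label{S:red}

\begin{prop} \label{P:red}
The ring $R$ is reduced for the orbits in Tables \ref{Tab:Sn} and \ref{Tab:S2}.
\end{prop}

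\begin{table}[h!tb]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|c|c|l|l|}
\hline
$\g$ & $e$ & $\Gamma$ & $c$ & $c_\Gamma$ & ranks & $e_1$ \\
\hline\hline
$G_2$ & $G_2(a_1)$ & $S_3$ & 3 & 1 & 1,1 & $\widetilde A_1$ \\
$F_4$ & $F_4(a_3)$ & $S_4$ & 6 & 1 & 2,1,1 & $C_3(a_1)$ \\
$E_6$ & $D_4(a_1)$ & $S_3$ & 5 & 1 & 2,2,1 & $A_3+A_1$ \\
$E_7$ & $D_4(a_1)$ & $S_3$ & 3 & 1 & 1,1 & $(A_3+A_1)'$ \\
$E_7$ & $E_7(a_5)$ & $S_3$ & 6 & 2 & 3,3,2 & $D_6(a_2)$ \\
$E_8$ & $D_4(a_1)$ & $S_3$ & 3 & 1 & 1,1 & $A_3+A_1$ \\
$E_8$ & $E_8(a_7)$ & $S_5$ & 10 & 1 & 2,2,1,1 & $E_7(a_5)$ \\
$E_8$ & $E_8(b_6)$ & $S_3$ & 5 & 2 & 2,2,1 & see \S\ref{ss:b6} \\
$E_8$ & $E_8(a_6)$ & $S_3$ & 6 & 2 & 3,3,2 & see \S\ref{ss:a6} \\
$E_8$ & $E_8(b_5)$ & $S_3$ & 7 & 3 & 4,4,3 & $E_7(a_2)$ \\
\hline
\end{tabular}
\medskip
\caption{Reduced cases with $|\Gamma|>2$} \label{Tab:Sn}
\end{table}

\begin{table}[h!tb]
\renewcommand{\arraystretch}{1.15}
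\begin{tabular}{|l|l|c|c|l|l|}
\hline
$\g$ & $e$ & $c$ & $c_\Gamma$ & ranks & $e_1$ \\
\hline\hline
$F_4$ & $F_4(a_2)$ & 3 & 2 & 2,2 & $C_3$ \\
$F_4$ & $F_4(a_1)$ & 4 & 3 & 3,3 & see \S\ref{ss:reg} \\
$E_6$ & $E_6(a_3)$ & 5 & 3 & 3,4 & $A_5$ \\
$E_7,E_8$ & $A_3+A_2$ & 2 & 1 & 1,1 & $D_4(a_1)+A_1$ \\
$E_7,E_8$ & $E_6(a_3)$ & 3 & 2 & 2,2 & $(A_5)'$, resp.\ $A_5$ \\
$E_7$ & $A_4$ & 3 & 2 & 2,2 & see \S\ref{ss:so7} \\
$E_7$ & $E_7(a_4)$ & 4 & 3 & 3,2 & $D_6(a_1)$; $(D_5+A_1)^\dagger$ \\
$E_7$ & $E_6(a_1)$ & 5 & 3 & 3,4 & see \S\ref{ss:reg} \\
$E_7$ & $E_7(a_3)$ & 6 & 4 & 4,5 & $D_6$ \\
$E_8$ & $E_7(a_4)$ & 3 & 2 & 2,2 & $D_6(a_1)$ \\
$E_8$ & $E_6(a_1)$ & 4 & 3 & 3,3 & see \S\ref{ss:reg} \\
$E_8$ & $D_5+A_2$ & 3 & 2 & 2,1 & $E_7(a_4)$; $(A_6+A_1)^\ddagger$ \\
$E_8$ & $D_7(a_2)$ & 3 & 2 & 2,2 & see \S\ref{ss:so7} \\
$E_8$ & $E_8(a_5)$ & 5 & 3 & 3,4 & $D_7^\dagger$ \\
$E_8$ & $E_8(b_4)$ & 5 & 4 & 4,3 & $E_7(a_1)$; see \S\ref{ss:b4} \\
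$E_8$ & $E_8(a_4)$ & 6 & 4 & 4,5 & see \S\ref{ss:reg} \\
$E_8$ & $E_8(a_3)$ & 7 & 5 & 5,6 & $E_7$ \\
\hline
\end{tabular}
\medskip
\caption{Reduced cases with $|\Gamma|=2$} \label{Tab:S2}
\end{table}

The proof occupies this section. All charts used here have $e=e_1+e_0$. When
$|\Gamma|=2$ we write $J=J_\gamma$.

\subsection{Charts with $\fk=\sl_2$}
An orbit in the last column of the tables is the orbit of $e_1$ for an
$\sl_2$-chart; these are $A_1$ singularities in \cite{FJLS1}. In the unmarked
entries $e_0$ is a long root vector, and in those marked $\dagger$ it has type
$2A_1$. In both cases no $V(m)$ with $m\ge3$ occurs, so $tJ_\gamma=0$. The image
of $\gamma$ in $\Gamma$ is a transposition, by the tables in \cite{So}.

For the entry marked $\ddagger$, $h_0$ is the fundamental coweight with
centralizer of type $A_6+A_1$. Its eigenspaces for $1$ and $3$ are
$\bC^2\otimes\Lambda^2\bC^7$ and $\bC^2\otimes\bC^7$, up to duality. So the odd
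summands are $V(n)\otimes V(1)$ for $n=1,3,9,11$, and $V(n)\otimes V(3)$ for
$n=5,7$. The summand $V(1)\otimes V(1)$ shows that $\gamma$ acts by $-1$ on the
weight zero part of $\fc_e$. As $c-c_\Gamma=1$, the coordinate of this summand
generates $J$, and again $tJ=0$.

The orbit $L\sub X$ attached to any of these charts determines $G\cdot e_1$. It
also determines $\gamma$, which generates its pointwise stabilizer in $\Gamma$.
So Lemma \ref{L:indep}(1) applies to the charts and their conjugates. Lemmas
\ref{L:S2} and \ref{L:Sn} now settle all rows that do not refer to a later
subsection.

\subsection{The orbit $E_8(a_6)$} \label{ss:a6}
Write $\g=\so_{11}\oplus\so_5\oplus(11\otimes5)\oplus(32\otimes4)$. Take $e_1$
regular in $\so_{11}$, so of type $D_6$, and $e_0$ regular in $\fk=\so_5$. The
central element of $\mathrm{Spin}_5$ gives a transposition $\gamma_1$. The ideal
$J_{\gamma_1}$ is generated by the coordinates in $32\otimes4$, and these are
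killed by $t_1=\det(x_0|_{\bC^4})$. Put $a_1=\tr x_0^2$, and define $a_i$ and
$t_i$ for $i=2,3$ by conjugation.

Take $H=(G^e)^\circ\langle\gamma_1\rangle$. For the first chart, $X_0$ is the
nilpotent cone of $\so_5$, with an $A_3$ singularity. For the other two, it is
the double cover, with an $A_1$ singularity. By Lemma \ref{L:indep}(2) and
symmetry, the $a_i$ and $t_i$ form a basis of $\fc_e$. So Lemma \ref{L:Sn}
applies. We record that
\begin{equation} \label{e:a6}
R/J_{\gamma_1}=\bC[a_1,t_1,a_2,t_2]/\bigl(t_2(a_1-a_2),\,t_2(t_1-t_2)\bigr).
\end{equation}

\subsection{The orbits $A_4$ in $E_7$ and $D_7(a_2)$} \label{ss:so7}
Take $e_1$ of type $A_3$, respectively $D_5$, and $e_0$ of Jordan type $(5,1,1)$
in $\fk=\so_7$. Then $x_0=x'+v\in\so_5\oplus\so_2$. Constant rank on $5\otimes2$
gives $\det(x'+v)=0$. This is a relation $vt=0$, where $t$ has differential a
non-zero multiple of $e_0^3$. By Lemma \ref{L:indep}(2) with $H=G^e$, the
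element $t$ is a generator.

The element $v$ is also a generator. For $D_7(a_2)$ this is clear, as the
reductive centralizer is $1$-dimensional. For $A_4=(5,5,1,1)$ in $\so_{12}$, the
reductive centralizer in $E_7$ is $\mathfrak{gl}_3$. Its derived algebra meets
the Cartan subalgebra of $\so_{12}$ in the line through
$\epsilon_1+\dots+\epsilon_6$, whereas $\so_2$ is spanned by $\epsilon_6$.
As $v$ is anti-invariant and $c-c_\Gamma=1$, we have $J=(v)$, and Lemma
\ref{L:S2} applies.

\subsection{The orbit $E_8(b_6)$} \label{ss:b6}
Here $R$ has four generators of degree $4$ and one generator $y$ of degree $6$.
Take the $\sl_2$-chart with $e_1$ of type $A_7$. With $U=V(7)$, the eigenspaces
of $h_0$ for $1$, $2$ and $3$ are $\Lambda^3U$, $\Lambda^2U$ and $U$. So the
only summand with $m\ge3$ is $V(7)\otimes V(3)$. This summand and
$V(5)\otimes V(1)$ give the only coordinates of degree $6$, so $y$ is
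anti-invariant. Conjugation gives independent generators $t_1,t_2,t_3$, and
\eqref{e:odd} gives $t_1(t_2-t_3)=0$.

We claim that $t_1y=0$. It suffices to show that the coordinate of
$V(5)\otimes V(1)$ is non-zero. If it were zero, the character of $\g^e$ dual to
$y$ would be the pairing with the vector of weight $(-7,3)$ in
$V(7)\otimes V(3)$. Evaluate this character on the bracket of the weight $2$
elements of $\g^e$ lying in $V(3)\otimes V(1)$ and $V(4)\otimes V(2)$. The value
is non-zero provided that $V(3)\sub\Lambda^3U\sub\Lambda^2U\otimes U$ has a
non-zero component in $V(4)\otimes U$.

If it had none, it would lie in $V(8)\otimes U$. Normalize the Casimir element
to act on $V(n)$ by $n(n+2)$. The Casimir element of the first two factors would
then act on $V(3)$ by $80$. But the average over the three pairs of factors is
$(15+3\cdot63)/3=68$. So the value is non-zero, which is absurd for a character
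evaluated on a bracket. This proves the claim.

Next take $e_1$ of type $E_6(a_1)$ and $e_0$ regular in $\fk=\sl_3$. A vector in
$\bC^3$ or its dual that is killed by $\fk^{x_0}$ is killed by $s=\tr x_0^2$.
The centre of $\mathrm{SL}_3$ gives the $3$-cycles of $\Gamma$, so
$s(t_i-t_j)=0$. As $e$ is distinguished, $s\ne0$ in $\fc_e$. If $s$ were a
multiple of $t_1+t_2+t_3$, then $\cK$ would lie in two planes, leaving no room
for the third sheet. So $R$ is a quotient of
\[
\bC[t_1,t_2,t_3,s,y]/\bigl(t_i(t_j-t_k),\ t_iy,\ s(t_i-t_j)\bigr),
\qquad\{i,j,k\}=\{1,2,3\}.
\]
The spectrum of this ring consists of two planes and one $\Gamma$-orbit of
lines. The ring is spanned by the monomials $s^ay^b$, $t_i^a$, $t_1^at_2$ and
$s^at_1^b$, and the distinct ones among these are independent on the spectrum.
So the ring is reduced, and it equals $R$ as in Lemma \ref{L:Sn}.

\subsection{The orbits $F_4(a_1)$, $E_6(a_1)$ and $E_8(a_4)$} \label{ss:reg}
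In $F_4$, $E_7$ and $E_8$ respectively, $e$ is regular in $\g^+=\so_9$, $\sl_8$
and $\so_{16}$. The module $\g^-$ is the spin module, $\Lambda^4\bC^8$, and a
half-spin module. In each case we give a linear family of semisimple elements
$x\in\g^+$, with $c_\Gamma$ parameters. Its general member is regular in $\g^+$
and has $\dim\g^x=\dim\g^e$. So $R/J$ is a polynomial ring, embedded in the
functions on the family, and identities can be checked on the family.

Let $\sigma$ be the sum of the squares of the parameters, and let $t$ be the
product of their squares. Let $\xi_k\in\g^{x,+}$ be the traceless part of $x^k$.
Below, $s$ runs over $\{\pm1\}^3$.

For $\so_9$, give $x$ the coordinates $(a+b+c,\,a-b-c,\,-a+b-c,\,-a-b+c)$. The
weights of $\g^{x,-}$ are $\pm\frac12(1,1,1,1)$, and $\xi_3^2=144\,t$ on it.

For $\sl_8$, take the coordinates $x_s=as_1+bs_2+cs_3$. The weights of
$\g^{x,-}$ are $\pm\frac12(s_is_j)_s$ for $i\ne j$, and
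$\pm\frac12(s_1s_2s_3)_s$. The values of $(\xi_2,\xi_3,\xi_4)$ are
$(8bc,\,0,\,16bc(\sigma+2a^2))$ on $\frac12(s_2s_3)_s$, and $(0,\,24abc,\,0)$ on
the last weight. So on $\g^{x,-}$ we have
\[
t=\tfrac1{256}\,\xi_2(\xi_4-2\sigma\xi_2)+\tfrac1{576}\,\xi_3^2 .
\]

For $\so_{16}$, take $x_s=as_2s_3+bs_1s_3+cs_1s_2+ds_1s_2s_3$. The weights of
$\g^{x,-}$ are $\pm\frac12(1)_s$ and $\pm\frac12(s_i)_s$. On the first of these,
$\xi_3=24abc$ and $\xi_5=80abc(\sigma+2d^2)$. The values on the others are
obtained by permuting the parameters. So
$\xi_3(3\xi_5-10\sigma\xi_3)=11520\,t$.

In each case $R/J$ consists of symmetric polynomials in the squares of the
parameters, so $t$ is a generator. Lemmas \ref{L:conormal} and \ref{L:S2} now
apply. For $E_6(a_1)$ in $E_8$, the ring $R$ is a quotient of the ring for
$E_7$, by \eqref{e:sub}. Both rings have one generator in each of the degrees
$6$ and $12$. So $\gamma$ remains non-trivial, $t$ remains a generator, and
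Lemma \ref{L:S2} applies again.

\subsection{The orbit $E_8(b_4)$} \label{ss:b4}
The chart in Table \ref{Tab:S2} gives $t_1J=0$, and we need a second such
relation. We have $\g^+=E_7\oplus\sl_2$ and $\g^-=56\otimes2$. Modulo $J$, write
$x=x'+x''$ accordingly. Then $x'$ lies in the subregular sheet of $E_7$, which
is parametrized by a Cartan subalgebra of $D_6\sub E_7$ modulo $W(D_6)$.

Take $x'=(a_1,\dots,a_4,3y,y)$ with $\sum a_i=0$, and let $x''$ have eigenvalues
$\pm y$. The general such $x$ has centralizer of type $A_2+2A_1$, so it lies in
$\cK$ up to conjugacy. Hence $R/J=\bC[y^2,p_2,p_4,t_2]$, where $p_k=\sum a_i^k$
and $t_2=p_3^2$. The ideal $J$ is generated by one element of degree $6$.

Let $\xi\in E_7^{x'}$ be an element of weight $6$ representing the differential
of the quartic power sum of $D_6$. One of the roots vanishing on $x$ is given by
the weight $\frac12(1,1,1,1,1,-1)$ of $56$. The eigenvalue of $\xi$ on this root
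space tends to $2p_3$ as $y\to0$.

At a general point with $y=0$, the centralizer of $x_s$ has type $D_5$. The
element $x_n$ is induced from $A_2+2A_1$, so it has Jordan type $(3,3,3,1)$. Its
reductive centralizer in the adjoint group of $D_5$ is $\mathrm{SO}_3$, and
$\gamma$ acts as an involution of this group. So $\g^{x,-}$ is the sum of the
weight spaces $\pm1$ for $\mathrm{SO}_2$. It follows that, on the whole divisor
$y=0$, all eigenvalues of $\xi$ on $\g^{x,-}$ are $\pm2p_3$.

Now restrict to the line $y=p_2=p_4=0$. Under $E_7(a_1)$ we have
$56=V(5)\oplus V(11)\oplus V(15)\oplus V(21)$. Therefore
$\g^{x,-}/[x'',\g^{x,-}]$ is free over $\bC[t_2]$, with a basis
$w_4,w_{10},w_{14},w_{20}$ indexed by weights. Since $t_2$ has degree $12$, the
element $[\xi,w_{10}]$ is a multiple of $t_2w_4$. It is non-zero, because $\xi$
is invertible where $t_2\ne0$. By Lemma \ref{L:conormal}, the cyclic module
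$J/J^2$ is killed by an element that restricts to $t_2$ on the line. Lemma
\ref{L:S2} applies with $a=2$. This completes the proof of Proposition
\ref{P:red}. \qed

\section{Isolated points} \label{S:iso}

Let $\bO$ be one of the orbits $D_6(a_2)$, $E_6(a_3)+A_1$ and $E_7(a_5)$ in
$E_8$. Its closure has the singularity $m$ along an orbit $\bO'$, namely
$A_5+A_1$, $D_5(a_1)+A_2$ and $E_6(a_3)+A_1$ respectively. Let
$X=\Spec\bC[G/(G^e)^\circ]$. The slices of $X$ at points above $\bO'$ are planes.

By \cite{Lo3}, a point $V\in\cE(\g,e)$ defines a Hamiltonian quantization of the
universal cover of $\bO$. Conversely, a Hamiltonian quantization of any cover
defines such a point. Let $L\sub X$ be an orbit above $\bO'$. We say that $V$ is
\emph{regular at $L$} if the resulting quantization of the punctured slice is
given by the Weyl algebra, and \emph{singular at $L$} otherwise.

If $V$ comes from a quantization of the ring of functions on a cover of $\bO$,
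then it is regular at every $L$. By \cite{Lo4}, this holds whenever $V$ is
induced from a quantization of the ring of functions on a nilpotent orbit of a
Levi subalgebra.

\begin{prop} \label{P:iso}
In the three cases, $X$ has $2$, $2$ and $3$ orbits above $\bO'$, and
$\cE(\g,e)$ has at least $3$, $3$ and $4$ isolated points. For $E_7(a_5)$, the
sheet induced from $(A_3+A_1)'$ in $E_7$ meets $\cK$ in at least three
components.
\end{prop}

\begin{proof}
By \cite{FJLS2}, the slice to the closure of $E_8(a_7)$ at $A_4+A_3$ is
$(\h\oplus\h^*)/S_5$, where $\h$ is the reflection representation. Our three
orbits correspond to the stabilizers $P=S_{12}\times S_{34}$, $S_{123}$ and
$S_{12}$; here $S_I$ is the symmetric group on the set $I$. The group $S_5$ maps
isomorphically to the component group of $E_8(a_7)$. Indeed, the slice at
$E_6(a_3)+A_1$ comes from the subgroup $G_2$ centralizing $E_6(a_3)$, which
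shows that a $3$-cycle has non-trivial image. So for each Young subgroup $H$
there is a cover of $E_8(a_7)$ whose affinization $X_H$ has local model
$(\h\oplus\h^*)/H$.

In each case $N(P)/P$ has order $|\Gamma|$. So the $G$-orbit through the general
points of $(\h\oplus\h^*)^P$ is the universal cover of $\bO$. Let $k$ be the
size of the non-trivial blocks of $P$. The orbits $L$ correspond to the
subgroups $P'$ obtained by merging a block of size $k$ with a block of size $1$.
There are $2$, $2$ and $3$ of these.

By \cite[Thm.\ 3.4, Prop.\ 3.17]{Lo4}, the variety $X_H$ has Hamiltonian
quantizations whose slices are spherical rational Cherednik algebras. The
parameter can be chosen freely on each factor of $H$. Take $H\supseteq P$, with
parameter $1/k$ on the factors that meet $P$ non-trivially. The spherical
algebra of $S_k$ with parameter $1/k$ has a unique $1$-dimensional
representation \cite{BEG}. Passing to this quotient along the stratum of $P$
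gives a Hamiltonian quantization of a cover of $\bO$, and so a point $V$.

If $P'\cap H=P$, then the stratum closure is smooth at the points with
stabilizer $P'$, and $V$ is regular there. Suppose instead that $P'\sub H$. Then
the quantized slice is the quotient of the spherical algebra of $S_{k+1}$ along
the stratum of $S_k$. By \cite{Fe}, the functions that vanish wherever $k$
coordinates coincide form a submodule of the polynomial representation. The
quotient module is supported on our stratum. In it, $1$ is a lowest weight
vector for the standard $\sl_2$, of weight
\[
\frac k2-\frac1k\cdot\frac{k(k+1)}2=-\frac12 .
\]
The lowest weights for the Weyl algebra are $\frac12$ and $\frac32$, which give
a different value of the Casimir element. So $V$ is singular there.

For $D_6(a_2)$ take $H=S_5$ and $H=S_{125}\times S_{34}$. For $E_6(a_3)+A_1$
take $H=S_5$ and $H=S_{1234}$. With their conjugates, we get three points in
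each case, one for each non-empty set of singular orbits. By Proposition
\ref{P:reduce}, the curves in $\cE(\g,e)$ are induced from rigid orbits with a
single $1$-dimensional representation. So their points are regular everywhere,
and our three points are isolated.

For $E_7(a_5)$, the sheets are induced from $3A_1$ in $E_6+A_1$ and from
$(A_3+A_1)'$ in $E_7$, and both have rank $1$. The curves in $\cE(\g,e)$ are
regular everywhere, except possibly for the conjugates of the curve induced from
the second representation of $(A_3+A_1)'$.

Take $H=S_{123}\times S_{45}$ and let the parameter on $S_{45}$ vary. This gives
a morphism $\bC\to\cE(\g,e)$. It is non-constant, since the parameter is
determined up to finitely many choices by the slice at $D_6(a_2)$. Its image is
a closed curve whose points are singular at exactly one $L$. So this is the
exceptional curve, and it has three conjugates. By \'etaleness of $\Phi$, each
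component of $\cK$ lies in the closure of the cone over at most one of them.
This gives the last claim.

Finally, $H=S_5$ and $H=S_{1234}$ give, with their conjugates, four points that
are singular at two or more orbits. These lie on no curve.
\end{proof}

\section{The non-reduced cases} \label{S:nonred}

\begin{prop} \label{P:nonred}
For the orbits in Table \ref{Tab:iso}, $\ell(e)$ is at most the number shown.
For $D_6(a_2)$ in $E_7$, and $E_7(a_2)$ and $D_7(a_1)$ in $E_8$, we have
$\ell(e)=0$.
\end{prop}

Each of the six rigid orbits has $c=1$ and a singularity $m$. So $R$ is
generated by an element $t$ with $t^2=0$, and $\ell(e)\le2$. We turn to the
induced orbits.

\subsection{Charts with $\fk=G_2$} \label{ss:G2}
We use the subalgebras $A_1\times G_2$, $A_2\times G_2$, $C_3\times G_2$ and
$F_4\times G_2$ of $F_4$, $E_6$, $E_7$ and $E_8$. The rest of $\g$ is
$M\otimes7$, where $\dim M=5$, $8$, $14$ and $26$. Let $e=e_1+e_0$, with $e_1$
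in the first factor and $e_0$ a short root vector in $G_2$. This gives the
following charts.
\[
\begin{array}{|l|l|l|l|}
\hline
\g & e & e_1 & n\text{ with }V(n)\sub M\\ \hline
F_4 & C_3(a_1) & \widetilde A_2 & 4\\
E_6 & A_3+A_1 & 2A_2 & 2,4\\
E_7 & D_6(a_2) & (A_5)'' & 4,8\\
E_8 & E_7(a_2) & E_6 & 8,16\\
E_8 & D_6(a_2) & A_5 & 4,5,5,8\\
E_8 & E_7(a_5) & E_6(a_3) & 4,4,6,8\\ \hline
\end{array}
\]

\begin{lem} \label{L:G2}
In these charts, $\fk$ contributes one generator $t$, of degree $4$. Each
$V(n)\sub M$ contributes one coordinate $f_n$, of degree $n$. We have
$t^2=tf_n=0$.
\end{lem}

\begin{proof}
Inside $G_2$, use the $\sl_2$-chart of the singularity $m$. So $e_0=e'+e''+w$,
where $e'$ and $e''$ are commuting long and short root vectors and
$0\ne w\in V(1)\otimes V(3)$. This is also an $\sl_2$-chart for $e$, and it
gives a generator $t$ with $t^2=0$.

The algebra $\fk^{e_0}$ fixes only one line in
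$7=(V(1)\otimes V(1))\oplus(V(0)\otimes V(2))$, namely the image of $e_0^2$.
This line projects non-trivially to $V(1)\otimes V(1)$, because of the term
$2e'e''$ in $e_0^2$. By Lemma \ref{L:chart}, the component of $x$ in
$V(n)\otimes7$ is therefore determined by one coordinate $f_n$ belonging to a
copy of $V(1)$. Now apply \eqref{e:odd}.
\end{proof}

For $A_3+A_1$ in $E_6$, the generators have degrees $2$ and $4$, so they are
$f_2$ and $t$. Hence $\ell(e)\le1$. We also see that $R$ is not reduced.

For $D_6(a_2)$ in $E_7$, the generators are $t$, $f_4$ and a coordinate $s$ from
the first factor. For $E_7(a_2)$ in $E_8$, they are $t$, $f_8$ and two such
coordinates $s=(s_1,s_2)$. So in both cases $R$ is a quotient of
\begin{equation} \label{e:tf}
\bC[s,f,t]/(t^2,tf).
\end{equation}
The sheets have ranks $2$ and $3$, so the kernel lies in $t\,\bC[s]$. Both
orbits are induced from $A_3+A_1$ in $E_6$. By \eqref{e:etale}, $\cK$ is
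non-reduced along the image of $\z(E_6)$, which has dimension $1$, respectively
$2$. So the kernel is zero and $\ell(e)=0$. For later use we note:
\begin{equation} \label{e:axis}
\parbox{0.85\textwidth}{if $x\ne e$ is a point of $\cK(E_7,D_6(a_2))$ with
$f_4(x)=0$, then $x_s$ has centralizer of type $E_6$ and $x_n$ has type
$A_3+A_1$.}
\end{equation}

\subsection{The orbits $C_3(a_1)$, and $D_6(a_2)$ and $E_6(a_3)+A_1$ in $E_8$}
Here $|\Gamma|=2$, $c=3$, and the reduced scheme of $\cK$ is a line. The orbit
carrying the singularity $m$ has connected centralizer, so two orbits of $X$ lie
above it. By Lemma \ref{L:indep}, $R$ is generated by conjugate elements
$t_1,t_2$ with $t_i^2=0$, and by a coordinate $u$ on the line. We show that
\begin{equation} \label{e:tu}
t_1u\in\bC t_1t_2 .
\end{equation}
The nilradical is then spanned by $t_1$, $t_2$ and $t_1t_2$, so $\ell(e)\le3$.

In the first two cases it suffices, by Lemma \ref{L:G2}, to show that $f_4$ does
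not vanish on the line. Suppose that it does, and let $x\ne e$ be on the line.
For $C_3(a_1)$, the element $x_s$ then has centralizer of type $B_3$, and $x_n$
has Jordan type $(3,2,2)$. This gives $\dim G\cdot x=30+12\ne38$. For
$D_6(a_2)$, we use \eqref{e:sub} and \eqref{e:axis}. The centralizer of $x_s$ in
$E_8$ has type $E_6+A_1$, and $\dim G\cdot x=166+56\ne204$. Both are
contradictions.

For $E_6(a_3)+A_1$, we take $u$ from the $\sl_2$-chart with $e_1$ of type
$A_5+A_1$ and $e_0$ a long root vector. Its involution is non-trivial in
$\Gamma$ by \cite{So}, so $u(t_1-t_2)=0$. It is enough to find a quadratic
relation in $R/J$ that is not a square. Indeed, together with $t_1^2=0$ this
gives $t_1u\in J$. Then $(t_1+t_2)u$ is an invariant element of $J$ of degree
$8$, so it is a multiple of $(t_1-t_2)^2=-2t_1t_2$, and \eqref{e:tu} follows.

Write $e=e_1+e_0$, with $e_1$ of type $F_4(a_2)$ in $F_4$ and $e_0$ a long root
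vector in $\fk=G_2$. As $\fk^{e_0}$ has no fixed vectors in $7$, we get
$x=x_1+e_0$ with $x_1\in\cK(F_4,F_4(a_2))$. Modulo $J$, the element $x_1$ is
regular in $\mathfrak{sp}_6\oplus\sl_2$ and lies in the fixed plane of this
scheme.

Consider the elements with eigenvalues $\pm y$, $\pm(y+z)$, $\pm(y-z)$ on
$\bC^6$ and $\pm y$ on $\bC^2$. Four weights of $14\otimes2\sub F_4$ vanish on
them, so their centralizers have dimension $8$. Hence they parametrize the
plane, which has coordinates $y^2$ and $z^2$.

Now $\g$ contains $\bC^6\otimes\bC^2\otimes7$, and $e_0$ has a Jordan block of
size $2$ on $7$. So $x_1^2$ has free cokernel of rank $4$ on
$\bC^6\otimes\bC^2$. If $\chi$ is the characteristic polynomial on $\bC^6$, this
says that $\chi(T-Y)=0$ modulo $T^2$ and $Y^2-y^2$. The coefficient of $T$ gives
\[
z^2(z^2-4y^2)=0,
\]
which is not a square, as required.

\subsection{The orbit $E_7(a_5)$ in $E_8$} \label{ss:a5}
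Here $\Gamma=S_3$ and $c=6$. The singularity $m$ gives $t_1,t_2,t_3$. The
$\sl_2$-chart with $e_1$ of type $D_6(a_2)$ and $e_0$ a long root vector gives
$u_1,u_2,u_3$, with transpositions $\gamma_i$. We number them so that $\gamma_i$
fixes $t_i$. By Lemma \ref{L:indep} these six elements generate $R$, and
\[
t_i^2=u_i(u_j-u_k)=u_i(t_j-t_k)=0,\qquad\{i,j,k\}=\{1,2,3\}.
\]
As there are two sheets, $\n=(t_1,t_2,t_3)$ is the nilradical, and $\Spec R/\n$
consists of the three $u$-axes and the diagonal. By Proposition \ref{P:iso}, the
axes belong to the sheet induced from $(A_3+A_1)'$. So $\cK$ is non-reduced
along them, by \eqref{e:etale}.

The fixed algebra of $\gamma_1$ is $E_7\oplus\sl_2$. Let $f$ be the
$\gamma_1$-invariant coordinate $f_4$, which lies in $E_7$. Then $t_1f=0$ and
$f\equiv\alpha(u_2+u_3)+\beta u_1$ modulo $\n$, for some scalars $\alpha,\beta$.
At a general point of the diagonal, $x_s$ has centralizer $E_6+A_1$ and $x_n$
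has type $3A_1$ in $E_6$. So $f\ne0$ there, by \eqref{e:axis}. Some $t_i$ is
non-zero along the $u_1$-axis, so the corresponding conjugate of $f$ vanishes on
that axis. Hence exactly one of $\alpha$ and $\beta$ is zero.

Put $N=\n/\n^2$ and $p_i=u_it_j=u_it_k$. If $\beta=0$, then $p_j+p_k=0$ in $N$
for all $j\ne k$, so each $p_i$ is zero in $N$; in this case put
$\epsilon_i=t_i$. If $\alpha=0$, then $t_iu_i=0$ in $N$; in this case put
$\epsilon_i=t_j+t_k-t_i$. Either way the $\epsilon_i$ generate $N$, and
$u_j\epsilon_i=0$ for $j\ne i$. As $N$ is non-zero along each axis, we get
$N=\bigoplus_i\bC[u_i]\epsilon_i$.

So every finite-dimensional ideal of $R$ lies in $\n^2$. We have
$u_kt_it_j=u_kt_i^2=0$, and in either case $u_it_it_j\in\n^3$. Hence $\n^2$ is
spanned by the $t_it_j$ and $t_1t_2t_3$, and $\ell(e)\le4$.

\subsection{The orbit $D_7(a_1)$}
We use $e_1$ and $\fk=\so_5$ as in \S\ref{ss:a6}, but now $e_0$ has Jordan type
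$(3,1,1)$. Besides $x_0$, the coordinates on $S_1$ are invariants $y_n$ for
$n=2,6,10,14,18$, a vector $Y$ with $n=10$, and spinors $\Sigma_n$ for
$n=5,9,15$. The degree is $n+2$ in each case. Let $\cY\sub S_1$ be defined by
the spinors and their mutual brackets. By the Jacobi identity it is a Poisson
subscheme.

By \cite{dG}, $\fc_{e_1}$ has weights $2$ and $6$, and $\fc_e$ has no weight
$8$. The first fact shows that $y_{10}$, $y_{14}$ and $y_{18}$ occur linearly in
$\{\Sigma_5,\Sigma_5\}$, $\{\Sigma_5,\Sigma_9\}$ and $\{\Sigma_9,\Sigma_9\}$
respectively. The second shows that $Y$ occurs linearly in
$\{\Sigma_5,\Sigma_5\}$. Indeed, the weight $8$ element of $\g^e$ in
$V(10)\otimes5$ can only arise from a bracket of two elements of
$V(5)\otimes4$. Eliminating these coordinates, we get
$\bC[\cY]=\bC[\fk][y_2,y_6]/\mathfrak i$ for some ideal $\mathfrak i$.

Let $I=\bC[\fk]^K[y_2,y_6]$. By Kostant's theorem, the vector covariants are
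generated over $I$ by $q=x_0\wedge x_0$, of degree $4$. The adjoint covariants
are generated by $x_0$ and $x_0^3$, of degrees $2$ and $6$. All degrees in $I$
are divisible by $4$. So $\{\Sigma_5,\Sigma_9\}$ and $\{\Sigma_9,\Sigma_9\}$
contribute to $\mathfrak i$ only covariants $qF_{12}$ and $qF_{16}$, with
$F_d\in I$ of degree $d$.

The bracket $\{\Sigma_5,\Sigma_{15}\}$ can contribute only an adjoint covariant,
and we claim that this is redundant. The spin module is minuscule, so it is
cyclic over $\so_{11}^{e_1}$ by \cite{Gi}. Hence the element of weight $6$ links
the summands $V(9)$ and $V(15)$, and we may take $\Sigma_{15}=\{y_6,\Sigma_9\}$.
Then
\[
\{\Sigma_5,\Sigma_{15}\}
=\{\{\Sigma_5,y_6\},\Sigma_9\}+\{y_6,\{\Sigma_5,\Sigma_9\}\}.
\]
Let $\mathfrak a$ be generated by the spinors and $\{\Sigma_5,\Sigma_5\}$. Let
$\mathfrak b$ be generated by $\mathfrak a$, $\{\Sigma_5,\Sigma_9\}$ and
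$\{\Sigma_9,\Sigma_9\}$. By degrees $\{\Sigma_5,y_6\}\in(\Sigma_5,\Sigma_9)$. So
the first term lies in $\mathfrak b$, and $\{y_6,\mathfrak a\}\sub\mathfrak b$.
The adjoint part of $\{\Sigma_5,\Sigma_9\}$ has degree $16$, so it lies in
$\mathfrak a$. This proves the claim. The remaining brackets give covariants
whose coefficients have degree at least $20$.

The bracket $\{y_2,y_6\}$ is an element of $I$ of degree $10$, so it is zero.
Thus $y_2$ and $y_6$ are Casimirs of $\cY$. It follows that the part of $\cY$
above the Kostant slice of $\fk$ is the scheme \eqref{e:a6}, and that
$I=\bC[a_1,t_1,a_2,t_2]$. The two relations in \eqref{e:a6} have degrees $12$
and $16$, so they lie in $(F_{12},F_{16})$. Therefore
\[
q\,t_2(a_1-a_2)\in\mathfrak i\quad\text{and}\quad
q\,t_2(t_1-t_2)\in\mathfrak i .
\]

Now let $x$ be the universal point for $D_7(a_1)$. As $\so_2\sub\fk^{x_0}$, the
spinor coordinates of $x$ vanish. Their brackets then vanish by the rank
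condition, so $x\in\cY$. Write $x_0=x'+v\in\so_3\oplus\so_2$. As in
\S\ref{ss:so7}, we have $vw=0$ for $w=\det(x'+v)/v$. One component of $q$ is a
unit multiple of $v$. Modulo $w$, we have $t_1=0$ and $a_1=\lambda v^2$ for some
scalar $\lambda$. So $R$ is generated by $v,w,a_2,t_2$, and the module $vR$ is a
quotient of
\[
B'=\bC[v,a_2,t_2]/\bigl(t_2(a_2-\lambda v^2),\,t_2^2\bigr)
=\bC[v,a_2]\oplus t_2\bC[v].
\]

The sheets have ranks $3$ and $2$. So $R/vR=\bC[w,a_2,t_2]$, and the kernel of
$B'\to vR$ lies in $t_2\bC[v]$. The nilradical of $R$ is the image of
$t_2\bC[v]$. Now $D_7(a_1)$ is induced from the orbit $A_3+A_1$ of $E_6$ in the
Levi subalgebra $E_6+A_1$. So $\cK$ is non-reduced along a curve, by
\eqref{e:etale}, and the kernel is zero. Neither $B'$ nor $R/vR$ has a non-zero
finite-dimensional submodule, so $\ell(e)=0$. This completes the proof of
Proposition \ref{P:nonred}. \qed

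\section{Results} \label{S:results}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:reduce}, it suffices to find $\ell(e)$ isolated points.
Suppose first that the orbit is not in Table \ref{Tab:iso}. By \S\ref{ss:data}
and Propositions \ref{P:red} and \ref{P:nonred}, we have $\ell(e)=0$ if $e$ is
induced. If $e$ is rigid, then $\ell(e)=1$, and a representation exists by
\cite{GRU,Pr2}.

For the orbits in Table \ref{Tab:iso}, Proposition \ref{P:nonred} bounds
$\ell(e)$ by the number shown. That many isolated points exist: by
\cite{GRU,Pr2,PS} for the rigid orbits, by \cite[\S4]{BG} for the two induced
orbits in $F_4$ and $E_6$, and by Proposition \ref{P:iso} for the three induced
orbits in $E_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mf}]
Let $A$ be the algebra of $\Gamma$-coinvariants of $U(\g,e)^\ab$. By Section
\ref{S:nonred}, $\gr A$ is a quotient of the ring \eqref{e:tf}, with $d-1$
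variables $s$; when $d=1$ we take $f=u$. All generators have degree at least
$4$, and $\deg t=4$.

The variety $\cE(\g,e)^\Gamma$ has components of dimensions $d$ and $d-1$. For
$d>1$, the group $\Gamma$ is trivial and this follows from Theorem
\ref{T:main}(2). Let $d=1$. There is only one point that is singular at every
$L$, so it is fixed. The scheme $\cK$ is generically reduced along its
$\Gamma$-fixed line. So the curve above that line is mapped birationally to
$\bC$ by an invariant lift of $u$, and it is fixed pointwise.

Lift the generators to $A$. The component of dimension $d$ is finite and
birational over $\Spec\bC[s,f]$, hence isomorphic to it. So we may assume that
$t$ vanishes on this component. Its ideal is then $t\,\bC[s]$, which is free
over $\bC[s]$ because it is supported on the other component. By degrees,
$t^2=\mu t$ for a scalar $\mu$, and $\mu\ne0$ because $t$ is not nilpotent.
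Hence $A\cong\bC[s,f]\times\bC[s]$.
\end{proof}

\begin{thebibliography}{FJLS2}

\bibitem[BEG]{BEG} Yu.~Berest, P.~Etingof and V.~Ginzburg,
\emph{Finite-dimensional representations of rational Cherednik algebras},
Int. Math. Res. Not. (2003), no.~19.

\bibitem[BG]{BG} J.~Brown and S.~M.~Goodwin, \emph{On the variety of
$1$-dimensional representations of finite $W$-algebras in low rank},
arXiv:1708.08609.

\bibitem[ES]{ES} P.~Etingof and T.~Schedler, \emph{Poisson traces and
$D$-modules on Poisson varieties}, Geom. Funct. Anal. \textbf{20} (2010).

\bibitem[Fe]{Fe} M.~Feigin, \emph{Generalized Calogero--Moser systems from
rational Cherednik algebras}, Selecta Math. \textbf{18} (2012).

\bibitem[FJLS1]{FJLS1} B.~Fu, D.~Juteau, P.~Levy and E.~Sommers, \emph{Generic
singularities of nilpotent orbit closures}, Adv. Math. \textbf{305} (2017).

\bibitem[FJLS2]{FJLS2} \bysame, \emph{Local geometry of special pieces of
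nilpotent orbits}, arXiv:2308.07398.

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Perverse sheaves on a loop group and
Langlands' duality}, arXiv:alg-geom/9511007.

\bibitem[GRU]{GRU} S.~M.~Goodwin, G.~R\"ohrle and G.~Ubly, \emph{On
$1$-dimensional representations of finite $W$-algebras associated to simple Lie
algebras of exceptional type}, LMS J. Comput. Math. \textbf{13} (2010).

\bibitem[GTW]{GTW} S.~M.~Goodwin, L.~Topley and M.~Westaway, \emph{On induced
completely prime primitive ideals in enveloping algebras of classical Lie
algebras}, arXiv:2311.10603.

\bibitem[dG]{dG} W.~A.~de Graaf, \emph{Computations with nilpotent orbits in
SLA}, arXiv:1301.1149.

\bibitem[dGE]{dGE} W.~A.~de Graaf and A.~Elashvili, \emph{Induced nilpotent
orbits of the simple Lie algebras of exceptional type}, Georgian Math. J.
\textbf{16} (2009).

\bibitem[Ka]{Ka} P.~I.~Katsylo, \emph{Sections of sheets in a reductive
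algebraic Lie algebra}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982).

\bibitem[Lo1]{Lo1} I.~Losev, \emph{Quantized symplectic actions and
$W$-algebras}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Lo2]{Lo2} \bysame, \emph{$1$-dimensional representations and parabolic
induction for $W$-algebras}, Adv. Math. \textbf{226} (2011).

\bibitem[Lo3]{Lo3} \bysame, \emph{Quantizations of nilpotent orbits vs
$1$-dimensional representations of $W$-algebras}, arXiv:1004.1669.

\bibitem[Lo4]{Lo4} \bysame, \emph{Deformations of symplectic singularities and
orbit method for semisimple Lie algebras}, Selecta Math. \textbf{28} (2022).

\bibitem[Lo5]{Lo5} \bysame, \emph{Quantizations of regular functions on
nilpotent orbits}, arXiv:1505.08048.

\bibitem[Pr1]{Pr1} A.~Premet, \emph{Commutative quotients of finite
$W$-algebras}, Adv. Math. \textbf{225} (2010).

\bibitem[Pr2]{Pr2} \bysame, \emph{Multiplicity-free primitive ideals associated
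with rigid nilpotent orbits}, Transform. Groups \textbf{19} (2014).

\bibitem[PS]{PS} A.~Premet and D.~Stewart, \emph{The number of multiplicity-free
primitive ideals associated with the rigid nilpotent orbits}, arXiv:2211.14581.

\bibitem[PT]{PT} A.~Premet and L.~Topley, \emph{Derived subalgebras of
centralisers and finite $W$-algebras}, Compos. Math. \textbf{150} (2014).

\bibitem[So]{So} E.~Sommers, \emph{A generalization of the Bala--Carter theorem
for nilpotent orbits}, Int. Math. Res. Not. (1998), no.~11.

\bibitem[To]{To} L.~Topley, \emph{One dimensional representations of finite
$W$-algebras, Dirac reduction and the orbit method}, Invent. Math. \textbf{234}
(2023).

\end{thebibliography}

\end{document}
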